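\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\IAR}{\mathrm{IAR}}
\newcommand{\IAC}{\mathrm{IAC}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dbZ}{\mathbb Z}
\newcommand{\dbR}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\calX}{\mathcal X}
\newcommand{\skv}{\vskip .12cm}

\begin{document}

\title[Partial Torelli subgroups via partial bases]{Finite presentability of partial Torelli subgroups of $\Aut(F_n)$ via partial bases}
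\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\IAR_{n,d}$ (resp.\ $\IAC_{n,d}$) be the group of automorphisms of the free group $F_n$ whose matrix on $\dbZ^n$ agrees with the identity in the first $d$ rows (resp.\ columns). Ershov proved that these groups are finitely presented if $n\geq d+115$, or if $d=1$ and $n\geq 26$. We give a short proof of his theorem, which works for $n\geq d+8$ in the row case and for $n\geq d+13$ in the column case.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be a free group of rank $n$, and let $\rho_{ab}:\Aut(F_n)\to\GL_n(\dbZ)$ record the action of an automorphism on the abelianization. This paper concerns finite presentability of groups lying between $\IA_n=\Ker\rho_{ab}$ and $\Aut(F_n)$. We first recall what is known at the two ends.

\skv
\paragraph{\bf Finite presentability in $\Aut(F_n)$.}
Nielsen~\cite{Ni} found a finite presentation of $\Aut(F_n)$, and McCool~\cite{Mc} showed that the stabilizer of any finite tuple of elements of $F_n$ is finitely presented as well. The Torelli subgroup $\IA_n$ is finitely generated by a theorem of Magnus~\cite{Ma}, but $\IA_3$ has no finite presentation, as shown by Krsti\'c and McCool~\cite{KM}. To our knowledge the question is undecided for $n\geq 4$, although Day and Putman~\cite{DP17} proved that finitely many relations suffice up to the action of $\Aut(F_n)$. For Torelli groups of surfaces, Gaifullin~\cite{Ga} recently established finite generation of homology in a stable range.

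\skv
\paragraph{\bf Partial Torelli subgroups.}
For $0\leq d\leq n$ let $\IAR_{n,d}$ be the group of all $\varphi\in\Aut(F_n)$ such that $\rho_{ab}(\varphi)$ has the same first $d$ rows as the identity matrix. Define $\IAC_{n,d}$ in the same way using columns. These are counterparts of Putman's partial Torelli groups of surfaces~\cite{Pu}. Ershov~\cite[Theorem~1.1]{Er} proved that both groups are finitely presented if $n\geq d+115$, and also if $d=1$ and $n\geq 26$. We give a new proof, with better bounds.

\begin{Theorem}\label{thm:main}
Let $d\geq 1$.
\begin{itemize}
\item[(a)] The group $\IAR_{n,d}$ is finitely presented for all $n\geq d+8$.
\item[(b)] The group $\IAC_{n,d}$ is finitely presented for all $n\geq d+13$.
\end{itemize}
\end{Theorem}

\paragraph{\bf About the proof.}
The argument in~\cite{Er} performs peak reduction on van Kampen diagrams. It constructs reductions for a dozen types of relators in four situations, and for $d>1$ it revisits them with three further partial orders. Our proof uses neither diagrams nor any result of~\cite{Er}. It has three steps.

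The group $\IAR_{n,d}$ is the stabilizer of an epimorphism $\mu:F_n\to\dbZ^d$. First we show that partial bases with a prescribed value of $\mu$ form a simply connected complex. This lets us fix the first $d$ basis elements $a_1,\ldots,a_d$ one at a time, at no cost in $n-d$.

Next we present the group that is left when all the $a_i$ are fixed. Multiplying the other basis elements by words in the $a_i$ changes their $\mu$-values arbitrarily, and this can be done compatibly with any given defining relation of the stabilizer of $a_1,\ldots,a_d$. So each relation needs to be imposed only once. The result is a finite presentation of $\IAR_{n,d}$ in which no relation involves more than four of the $a_i$.

Finally, we deduce the column case from this presentation of $\IAR_{n,6}$. Every relation misses two of $a_1,\ldots,a_6$. Hence the relations of $\IA_n$ come from fifteen explicit subgroups, and these are handled by induction on $d$.

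\skv
\paragraph{\bf Sources of the ideas.}
Mapping a Cayley complex to a complex of partial bases (Lemma~\ref{lem:Zn}) is the method of Day and Putman~\cite{DP13}, also used in~\cite{SC}. The retraction in Lemma~\ref{lem:Euclid} goes back to Maazen~\cite{Maa}. The commutator trick in Lemma~\ref{lem:M0} is familiar from Steinberg groups (see, e.g.,~\cite{KM99}), and the rest of that lemma is the crossed module argument behind the 1-2-3 Theorem of~\cite{BBMS}. The redundancy of one family of Gersten's relations, used in \S~\ref{sec:base}, was observed in~\cite{Er}. Putting a homology class in general position with respect to a basis, as in \S~\ref{sec:col}, is in the spirit of~\cite{CEP}.

\skv
\paragraph{\bf Outline of the paper.}
In \S~2 we state the results that we quote and prove a lemma on lifting subgroups. The complexes of partial bases are studied in \S~3. Parts (a) and (b) of Theorem~\ref{thm:main} are proved in \S~4 and \S~5.

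\section{Preliminaries}

\subsection{Groups and relations}
We write $F=F_n$ and denote by $\overline w\in\dbZ^n$ the class of $w\in F$. Automorphisms act on the left, and $[g,h]=ghg^{-1}h^{-1}$. The group $\IAC_{n,d}$ is the stabilizer of the classes of the first $d$ basis elements. To describe $\IAR_{n,d}$, write the basis as $\calA\sqcup\calX$, where
$$\calA=\{a_1,\ldots,a_d\},\qquad \calX=\{x_1,\ldots,x_m\},\qquad m=n-d.$$
Let $\mu:F\to\dbZ^d$ send $\calA$ to the standard basis and $\calX$ to $0$. Then
$$\IAR_{n,d}=\{\varphi\in\Aut(F):\mu\circ\varphi=\mu\}.$$

A \emph{partial basis} is a subset of a basis. Let $Y\sqcup X$ be any basis of $F$. Denote by $\Aut(F;Y)$ the pointwise stabilizer of $Y$, and by $\SAut(F;Y)$ its subgroup of elements of determinant $1$. If $u$ is a basis element or the inverse of one, $|u|$ denotes that basis element. For $u\in X^{\pm1}$ and a word $w$ not containing $|u|$, let $E_{u,w}$ send $u$ to $uw$ and fix the other basis elements. Thus $E_{u,w}E_{u,w'}=E_{u,ww'}$. The \emph{Nielsen maps} are the $E_{u,v}$ with $u\in X^{\pm 1}$, $v\in(Y\cup X)^{\pm1}$ and $|u|\neq|v|$. Let $\Pi$ be the finite group of signed permutations of $X$.

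\begin{Theorem}[Gersten~\cite{Ge} for $Y=\emptyset$, Sadofschi Costa~\cite{SC}]\label{thm:pres}
Let $|X|\geq 3$.
\begin{itemize}
\item[(a)] $\Aut(F;Y)$ is generated by $\Pi$ and the Nielsen maps. It is defined by the multiplication table of $\Pi$ and the following relations:
\begin{align}
&E_{u,v}E_{u,v^{-1}}=1;\tag{R1}\\
&E_{u,v}E_{y,z}=E_{y,z}E_{u,v}\quad\text{if }u\neq y,\ |u|\neq|z|,\ |y|\neq|v|;\tag{R2}\\
&E_{v,z}E_{u,v}=E_{u,v}E_{u,z}E_{v,z}\quad\text{if }|u|,|v|,|z|\text{ are distinct};\tag{R3}\\
&E_{v,u}E_{u,v^{-1}}E_{v^{-1},u^{-1}}=w_{u,v};\tag{R4}\\
&\sigma E_{u,v}\sigma^{-1}=E_{\sigma(u),\sigma(v)}\quad\text{for }\sigma\in\Pi.\tag{R5}
\end{align}
Here $w_{u,v}\in\Pi$ is given by $u\mapsto v^{-1}$, $v\mapsto u$.
\item[(b)] $\SAut(F;Y)$ has a presentation whose generators are the Nielsen maps and in which each relator mentions at most four elements of $X$.
\end{itemize}
\end{Theorem}

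These are Theorems~2.5 and~2.11 in the arXiv version of~\cite{SC}, where the generators are $M_{u,v}=E_{u^{-1},v^{-1}}$. In (b) we have eliminated the $w_{u,v}$ by means of (R4).

\subsection{Two criteria for finite presentability}
Simply connected spaces are understood to be non-empty and connected. The first criterion is a special case of Brown's presentation for a group acting on a complex.

\begin{Theorem}[Brown~\cite{Br}]\label{thm:Brown}
Let $G$ act on a simply connected simplicial complex, transitively on ordered $p$-simplices for $p\leq2$. Let $(b_0,b_1,b_2)$ be a $2$-simplex, $G_0$ the stabilizer of $b_0$, and $G_{01}$ the stabilizer of both $b_0$ and $b_1$. Suppose that involutions $t,\tau\in G$ induce the transpositions $(b_0\,b_1)$ and $(b_1\,b_2)$ of this simplex, and that $(t\tau)^3=1$. Then $G$ is obtained from $G_0$ by adding the generator $t$ and the relations
$$t^2=1,\qquad (t\tau)^3=1,\qquad tst=s'.$$
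Here $s$ runs over any generating set of $G_{01}$, and $s'\in G_{01}$ is the value of $tst$ in $G$.
\end{Theorem}

\begin{Theorem}[Bridson, Howie, Miller and Short~\cite{BHMS}]\label{thm:BHMS}
A subgroup of a direct product $G_1\times\cdots\times G_k$ of finitely presented groups is finitely presented if it projects onto $G_i\times G_j$ for all $i<j$.
\end{Theorem}

\subsection{Lifting subgroups}
Let $G$ be a finitely generated group. Fix a finite generating set, enumerate the relators, and let $G^{(i)}$ be the group defined by the first $i$ of them. We have surjections $G^{(1)}\to G^{(2)}\to\cdots\to G$.

\begin{Definition}
A \emph{lift} of a subgroup $K\leq G$ is a homomorphism $K\to G^{(i)}$, for some $i$, whose composition with $G^{(i)}\to G$ is the inclusion. We call $K$ \emph{liftable} if it has a lift.
\end{Definition}

\begin{Lemma}\label{lem:lift}
The following hold:
\begin{itemize}
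\item[(a)] Any subgroup of a finitely presented subgroup of $G$ is liftable.
\item[(b)] Two lifts of a finitely generated subgroup become equal in some $G^{(i)}$.
\item[(c)] If $K=K_1\rtimes K_2$ with $K_1,K_2$ finitely generated and liftable, then $K$ is liftable.
\item[(d)] If $N$ is a finitely generated liftable normal subgroup and $G/N$ is finitely presented, then $G$ is finitely presented.
\end{itemize}
\end{Lemma}

\begin{proof}
Any finite set of equalities that hold in $G$ already holds in some $G^{(i)}$. This gives (a) and (b). For (c), take lifts $\lambda_1,\lambda_2$ of $K_1,K_2$. For large $i$ we have $\lambda_2(s)\lambda_1(k)\lambda_2(s)^{-1}=\lambda_1(sks^{-1})$ for all generators $k$ of $K_1$ and $s$ of $K_2$, so the two lifts combine to a lift of $K$.

For (d), take a lift $\lambda$ of $N$. For large $i$ the generators of $G^{(i)}$ and their inverses conjugate the generators of $\lambda(N)$ into $\lambda(N)$, so $\lambda(N)$ is normal. For large $i$ it also contains the relators of a finite presentation of $G/N$ on our generating set. Then $\lambda(N)$ is the kernel of $G^{(i)}\to G/N$. Since it maps isomorphically onto $N$, we get $G^{(i)}\cong G$.
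\end{proof}

\section{Complexes of partial bases}

Given a partial basis $Y$ and a subset $U\subseteq F$, let $\calP(Y,U)$ be the simplicial complex whose simplices are the non-empty sets $\sigma\subseteq U\setminus Y$ such that $Y\cup\sigma$ is a partial basis. The goal of this section is the following result.

\begin{Proposition}\label{prop:sc}
Let $m\geq7$, $Y\subset\calA$ and $a\in\calA\setminus Y$. Then the complex $\calP\big(Y,\{b:\mu(b)=\mu(a)\}\big)$ is simply connected.
\end{Proposition}

For $W\subseteq\dbZ^n$ write $\widetilde W$ for its preimage in $F$.

\begin{Definition}
A direct summand $W$ of $\dbZ^n$ is \emph{good} if $\calP(Y,U)$ is simply connected whenever $\rk W\geq|Y|+7$ and $\widetilde W\setminus\widetilde\Lambda\subseteq U\subseteq\widetilde W$ for some proper subgroup $\Lambda$ of $W$.
\end{Definition}

\begin{Lemma}\label{lem:Zn}
The summand $\dbZ^n$ is good.
\end{Lemma}

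\begin{Lemma}\label{lem:Euclid}
Let $W$ be a good summand, $\Lambda$ a proper subgroup of $W$, and $\nu:W\to\dbZ$ a homomorphism. Let $Y$ be a partial basis with $\rk W\geq|Y|+8$, and let $U\subseteq\widetilde W$. Assume that every $c\in\widetilde W\setminus(\widetilde\Lambda\cup U)$ satisfies $\nu(\overline c)\neq0$ and $\Lambda+\dbZ\overline c\neq W$. Then $\calP(Y,U)$ is simply connected.
\end{Lemma}

We first explain how the proposition follows.

\begin{proof}[Proof of Proposition~\ref{prop:sc}]
Every summand $W$ is good, by induction on its corank. Indeed, Lemma~\ref{lem:Zn} covers corank $0$. Otherwise $W$ is the kernel of a map $\nu:W'\to\dbZ$, where $W'$ is a summand with $\rk W'=\rk W+1$. Given $Y,\Lambda,U$ as in the definition, we apply Lemma~\ref{lem:Euclid} to $W'$. Its hypothesis holds because each $c$ in question lies outside $\widetilde W$, so that $\nu(\overline c)\neq0$ and $(\Lambda+\dbZ\overline c)\cap W=\Lambda\neq W$.

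Now let $W$ be spanned by the classes of $Y\cup\{a\}\cup\calX$, so $\rk W\geq|Y|+8$. Let $\nu:W\to\dbZ$ be the coefficient of $\overline a$. Lemma~\ref{lem:Euclid}, with $\Lambda=\Ker\nu$ and $U=\{b\in\widetilde W:\nu(\overline b)=\pm1\}$, shows that $\calP(Y,U)$ is simply connected. For $b\in U$ choose $w_b\in\la Y\ra$ with $\mu(b^{\nu(\overline b)}w_b)=\mu(a)$, taking $w_b=1$ if possible. The map $b\mapsto b^{\nu(\overline b)}w_b$ is a simplicial retraction of $\calP(Y,U)$ onto the complex in the statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Zn}]
Call $w\in F$ \emph{live} if $\overline w\notin\Lambda$. All live elements lie in $U$, and every basis contains one. Extend $Y$ to a basis $Y\sqcup X$, so $|X|\geq7$. Let $\calK$ be the Cayley complex of the presentation in Theorem~\ref{thm:pres}(b), with edges joining $\varphi$ to $\varphi E_{u,v}$. It is simply connected.

We attach a subcomplex of $\calP=\calP(Y,U)$ to each cell $\kappa$ of $\calK$. Let $I$ be the set of elements of $X$ mentioned in the label of $\kappa$, so $|I|\leq4$, and $I=\emptyset$ if $\kappa$ is a vertex. Let $\varphi$ be a vertex of $\kappa$. The free factor $F_\kappa=\varphi(\la Y\cup I\ra)$ and the elements $\varphi(x)$, $x\in X\setminus I$, do not depend on the choice of $\varphi$. Let $\calP_\kappa$ consist of the simplices $\sigma$ of $\calP$ such that $Y\cup\sigma$ is a partial basis of $F_\kappa$. For $x\in X\setminus I$ consider the discrete set
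$$D_x=U\cap\{\varphi(x)w:\ w=1\text{ or }w\text{ is a live element of }F_\kappa\}.$$
Let $C(\kappa)$ be the join of $\calP_\kappa$ and all the $D_x$. It is a subcomplex of $\calP$, and it has two properties.
\begin{itemize}
\item[(i)] \emph{If $\kappa'$ is a face of $\kappa$, then $C(\kappa')\subseteq C(\kappa)$.} For $x\notin I$ the factor $D_x$ of $C(\kappa')$ lies in the corresponding factor of $C(\kappa)$, and the join of the remaining factors of $C(\kappa')$ lies in $\calP_\kappa$.
\item[(ii)] \emph{$C(\kappa)$ is simply connected.} If $F_\kappa$ has a live element $w$, then for each $x\notin I$ one of $\varphi(x)$, $\varphi(x)w$ is live. So $C(\kappa)$ is a join with at least three non-empty factors. Otherwise some $\varphi(x)$ with $x\notin I$ is live. Then $D_x$ is a single point and $C(\kappa)$ is a cone.
\end{itemize}
Working skeleton by skeleton, we obtain a map $f:\calK\to\calP$ with $f(\kappa)\subseteq C(\kappa)$ for all $\kappa$. Every vertex of $\calP$ lies in $C(\varphi)$ for some vertex $\varphi$ of $\calK$, so $\calP$ is connected.

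Let $(b_j)_{j\in\dbZ/k\dbZ}$ be an edge loop in $\calP$. Choose $y_j\in X$ with $y_j\neq y_{j+1}$ for all $j$, and then $\varphi_j\in\SAut(F;Y)$ with $\varphi_j(y_j)=b_j$ and $\varphi_j(y_{j+1})=b_{j+1}$. The edge $\{b_j,b_{j+1}\}$ lies in $C(\varphi_j)$. Since $\varphi_{j-1}^{-1}\varphi_j\in\SAut(F;Y\cup\{y_j\})$, it is a product of Nielsen maps fixing $y_j$. This gives a path in $\calK$ from $\varphi_{j-1}$ to $\varphi_j$ such that $b_j\in C(\varphi)$ for each vertex $\varphi$ on it. Join each such $f(\varphi)$ to $b_j$ inside $C(\varphi)$. By (i) and (ii), the resulting triangles can be filled, so our loop is homotopic to the image under $f$ of the concatenation of these paths. Hence it is null-homotopic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Euclid}]
We write $\nu(b)$ for $\nu(\overline b)$. Put $U'=U\cup(\widetilde W\setminus\widetilde\Lambda)$. Since $W$ is good, $\calP(Y,U')$ is simply connected. Well-order $U'\setminus U$ so that $|\nu|$ is non-decreasing, and build $\calP(Y,U')$ from $\calP(Y,U)$ by adding the new vertices in this order. Adding a vertex $c$ attaches a cone over $\calP(Y\cup\{c\},V)$, where $V$ consists of $U$ and the predecessors of $c$. It suffices to show that this complex is simply connected, for then no step changes $\pi_0$ or $\pi_1$.

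Let $\Lambda'=\Lambda+\dbZ\overline c\neq W$ and $V'=V\cup(\widetilde W\setminus\widetilde{\Lambda'})$. Since $W$ is good, $\calP(Y\cup\{c\},V')$ is simply connected. For $b\in V'\setminus V$ choose $k(b)\in\dbZ$ with $|\nu(bc^{k(b)})|<|\nu(c)|$. The class of $bc^{k(b)}$ lies in $W\setminus\Lambda'$, so this element belongs to $U'$. It therefore lies in $U$ or precedes $c$; that is, it lies in $V$. Set $k(b)=0$ for $b\in V$. Then $b\mapsto bc^{k(b)}$ is a simplicial retraction of $\calP(Y\cup\{c\},V')$ onto $\calP(Y\cup\{c\},V)$.
\end{proof}

\section{Finite presentability of $\IAR_{n,d}$}

\subsection{Generators and local relations}
In this section $H=\IAR_{n,d}$ and $A=\la\calA\ra$. For $Y\subseteq\calA$ put $H(Y)=H\cap\Aut(F;Y)$. For $x\in\calX$ and $w\in A$ let $C_{x,w}=E_{x,w}E_{x^{-1},w}$, which sends $x$ to $w^{-1}xw$. Let $S_0\subset H(\calA)$ be the finite set consisting of
\begin{itemize}
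\item the signed permutations of $\calX$ and the maps $E_{u,v}$ with $u,v\in\calX^{\pm1}$;
\item the maps $C_{x,a_i}$ and $E_{x,[a_i,a_j]}$ with $x\in\calX$ and $i<j$.
\end{itemize}
For $a\in\calA$ define $t_a\in H$ by
$$t_a:\quad a\mapsto ax_1,\qquad x_1\mapsto x_1^{-1},\qquad x_2\mapsto x_1^{-1}x_2,$$
the other basis elements being fixed. It swaps $a$ with $ax_1$ and fixes $ax_2$. Put $S(Y)=S_0\cup\{t_a:a\in\calA\setminus Y\}$.

A generator \emph{involves} the elements of $\calA$ that appear in its subscript; there are at most two. A relation is \emph{local} if its generators together involve at most four elements of $\calA$. The case $Y=\emptyset$ of the next result contains Theorem~\ref{thm:main}(a).

\begin{Theorem}\label{thm:local}
Let $Y\subseteq\calA$.
\begin{itemize}
\item[(a)] If $m\geq7$, then $S(Y)$ generates $H(Y)$.
\item[(b)] If $m\geq8$, then $H(Y)$ is defined on $S(Y)$ by finitely many local relations.
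\end{itemize}
\end{Theorem}

The proof is by induction on $|\calA\setminus Y|$.

\subsection{The case $Y=\calA$}\label{sec:base}
Here we need only $m\geq3$, and we use Theorem~\ref{thm:pres}(a) with $Y=\calA$ and $X=\calX$. Let $M\cong A^{2m}$ be the group of automorphisms
$$g=\prod_{u\in\calX^{\pm1}}E_{u,g_u},\qquad g_u\in A.$$
Thus $g(x)=g_{x^{-1}}^{-1}\,x\,g_x$ for $x\in\calX$. The group $M_0=M\cap H$ is the kernel of
$$\delta:M\to(\dbZ^d)^{\calX},\qquad \delta(g)_x=\mu(g_x)-\mu(g_{x^{-1}}).$$
For $e=E_{u,v}$ with $u,v\in\calX^{\pm1}$ put $M_e=\{g\in M:g_u=g_{v^{-1}}\}$. If $g\in M_e$, then $ge(u)=g_{u^{-1}}^{-1}\,uv\,g_v$. Hence
\begin{equation}\label{eq:rule}
g^e:=e^{-1}ge\ \text{ lies in $M$ and is obtained from $g$ by replacing $g_u$ with $g_v$.}
\end{equation}

\begin{Lemma}\label{lem:forest}
Let $M'\leq M$ be defined by some equations of the form $g_u=g_v$. Form the graph on $\calX$ with an edge from $|u|$ to $|v|$ for each equation. If this graph is a forest, then $M=M_0M'$.
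\end{Lemma}

\begin{proof}
We must find $g\in M'$ with prescribed $\delta(g)$. Root each tree and proceed away from the root. On reaching $x$, at most one of $g_x,g_{x^{-1}}$ is determined by earlier choices. Use the other to give $\delta(g)_x$ the required value.
\end{proof}

We will also use the following obvious fact. The group
\begin{equation}\label{eq:fibre}
\{(w_1,\ldots,w_k)\in A^k:\ \overline w_1=\cdots=\overline w_k\}
\end{equation}
is generated by the tuples $(a_i,\ldots,a_i)$ and the tuples with a single non-trivial entry $[a_i,a_j]$. In particular, the maps $C_{x,a_i}$ and $E_{x,[a_i,a_j]}$ generate $M_0$.

Let $\Gamma_0$ be the group with generators $S_0$ and the relations (i)--(iii) below. In them $x\neq y$ range over $\calX$, $a$ ranges over $\calA$, and $c$ ranges over the $[a_i,a_j]$ with $i<j$. In $\Gamma_0$ we define $C_{x,w}$ by spelling out $w$ in the letters $\calA$. For a given $x$ we abbreviate
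$${}^wk=C_{x,w}\,k\,C_{x,w}^{-1},\qquad \rho_c=E_{x,c},\qquad \lambda_c=C_{x,c}\,\rho_c^{-1},\qquad \rho_{ij}=\rho_{[a_i,a_j]}.$$
\begin{itemize}
\item[(i)] Each generator $C_{x,a}$ or $E_{x,c}$ commutes with each generator $C_{y,a'}$ or $E_{y,c'}$.
\item[(ii)] $E_{x,y}$ commutes with $C_{x,a}C_{y,a}$ and with $\lambda_c$, and $\rho_c=[E_{x,y}^{-1},E_{y,c}]$.
\item[(iii)] $\rho_{ij}\cdot{}^{a_j}\rho_{ik}\cdot\rho_{jk}\cdot{}^{a_k}\rho_{ij}^{-1}\cdot\rho_{ik}^{-1}\cdot{}^{a_i}\rho_{jk}^{-1}=1$ for $i<j<k$.
\end{itemize}
These relations are local, and they hold in $H$. Indeed, (i) is clear. Relations (ii) follow from \eqref{eq:rule}, since $\lambda_c$ represents $E_{x^{-1},c}$. Relation (iii) is the expansion of the identity $[a_i,a_ja_k][a_j,a_ka_i][a_k,a_ia_j]=1$.

\begin{Lemma}\label{lem:M0}
The subgroup of $\Gamma_0$ generated by all $C_{x,a}$ and $E_{x,c}$ maps isomorphically onto $M_0$.
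\end{Lemma}

\begin{proof}
Fix $x$, and let $K\leq\Gamma_0$ be generated by all ${}^w\rho_c$ with $w\in A$. An element $k\in K$ maps to $E_{x,\theta(k)}$, where $\theta:K\to[A,A]$ is the epimorphism with $\theta({}^w\rho_c)=wcw^{-1}$. The generators with subscript $x$ generate $K\cdot C_{x,A}$, and the image $g\in M$ of $kC_{x,w}$ has $g_{x^{-1}}=w$. In view of (i), it is therefore enough to show that $\theta$ is injective.

Pick $y\neq x$. By (i), ${}^w\lambda_c$ commutes with every $E_{y,c'}$. Also by (i), it is the conjugate of $\lambda_c$ by $C_{x,w}C_{y,w}$, which is a word in the elements $C_{x,a}C_{y,a}$. So by (ii) it commutes with $E_{x,y}$, and hence with $\rho_{c'}=[E_{x,y}^{-1},E_{y,c'}]$. As $w$ is arbitrary, ${}^w\lambda_c$ centralizes $K$. Since $C_{x,wcw^{-1}}={}^w\lambda_c\cdot{}^w\rho_c$, it follows that
\begin{equation}\label{eq:Peiffer}
kk'k^{-1}={}^{\theta(k)}k'\qquad\text{for all }k,k'\in K.
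\end{equation}
Thus $\Ker\theta$ is central in $K$. As $[A,A]$ is free, $K\cong\Ker\theta\times[A,A]$. So it suffices to show that $\theta$ is injective on abelianizations.

By \eqref{eq:Peiffer}, the action of $A$ on $K^{ab}$ factors through $\dbZ^d$. Hence $K^{ab}$ is a quotient of the free $\dbZ[\dbZ^d]$-module on the $\rho_{ij}$, which is the group $C_2$ of $2$-chains of the standard cubical complex $\dbR^d$. The group $[A,A]^{ab}$ is the group of $1$-cycles of this complex, and the composition $C_2\to K^{ab}\to[A,A]^{ab}$ is the boundary map. Its kernel is spanned by the boundaries of $3$-cubes, and these vanish in $K^{ab}$ by (iii).
\end{proof}

Let $\Gamma$ be obtained from $\Gamma_0$ by imposing the following further relations, in which $e$ is any $E_{u,v}$ with $u,v\in\calX^{\pm1}$.
\begin{itemize}
\item[(iv)] The relations of Theorem~\ref{thm:pres}(a) that mention no element of $\calA$.
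\item[(v)] $ge=eg^e$ for $g\in M_0\cap M_e$, and $g\sigma=\sigma(\sigma^{-1}g\sigma)$ for $g\in M_0$ and $\sigma\in\Pi$. Here $g$, $g^e$ and $\sigma^{-1}g\sigma$ are read in $M_0\leq\Gamma_0$.
\end{itemize}
It is enough to impose (v) for generators $g$. Both $M_0$ and $M_0\cap M_e$ are direct products of groups \eqref{eq:fibre} with $k=2$ or $3$. So they have finite generating sets in which each element has all its coordinates in a subgroup generated by at most two of the $a_i$. Thus $\Gamma$ is defined by finitely many local relations. Let $\pi:\Gamma\to H(\calA)$ be the natural map. By Lemma~\ref{lem:M0} we may regard $M_0$ as a subgroup of $\Gamma$.

The case $Y=\calA$ of Theorem~\ref{thm:local} now follows from the next result.

\begin{Proposition}
The map $\pi$ is an isomorphism.
\end{Proposition}

\begin{proof}
Let $Z$ be the set of pairs $(\gamma,g)\in\Gamma\times M$ modulo the identifications $(\gamma h,g)=(\gamma,hg)$ for $h\in M_0$. We will make $\Aut(F;\calA)$ act on $Z$ from the right. For $h\in M$, $\sigma\in\Pi$ and $e$ as above, set
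\begin{align*}
(\gamma,g)\cdot h&=(\gamma,gh),\\
(\gamma,g)\cdot\sigma&=(\gamma\sigma,\sigma^{-1}g\sigma),\\
(\gamma,g)\cdot e&=(\gamma e,g^e)\qquad\text{provided that }g\in M_e.
\end{align*}
By Lemma~\ref{lem:forest}, every point of $Z$ has a representative with $g\in M_e$. By (v), the formulas do not depend on the representative.

We check the relations of Theorem~\ref{thm:pres}(a). Those among the maps $E_{u,a}^{\pm1}\in M$ are clear, and so is the multiplication table of $\Pi$. Relation (R5) follows from (iv) and the equality $\sigma M_e\sigma^{-1}=M_{\sigma e\sigma^{-1}}$. Every other relation that mentions an element of $\calA$ has the form $he=eh^e$ with $h\in M_e$. It holds because $g\mapsto g^e$ is a homomorphism on $M_e$.

There remain (R1)--(R4) with all letters in $\calX^{\pm1}$. Write such a relation as $r=r'$, and suppose that $g$ satisfies the equations in the following table.
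\begin{center}
\begin{tabular}{|c|l|}
\hline
(R1)&$g_u=g_{v^{-1}}$\\
(R2)&$g_u=g_{v^{-1}}$ and $g_y=g_{z^{-1}}$\\
(R3)&$g_u=g_{v^{-1}}$ and $g_v=g_{z^{-1}}$\\
(R4)&$g_v=g_{u^{-1}}$\\
\hline
\end{tabular}
\end{center}
Rule \eqref{eq:rule} shows that, as we apply the letters of $r$ or of $r'$ to $(\gamma,g)$ one by one, the proviso in the third formula is met at every step. The two results are therefore $(\gamma r,r^{-1}gr)$ and $(\gamma r',r'^{-1}gr')$, which are equal by (iv).

The equations in the table form a forest, except in (R2) when $y=u^{-1}$ and $|z|=|v|$. Apart from that case, Lemma~\ref{lem:forest} gives every point of $Z$ a representative satisfying them, so the relation holds on $Z$. The exceptional relation is a consequence of the others. Indeed, take $x\in\calX$ different from $|u|$ and $|v|$. Then $E_{u,v}=[E_{u,x}^{-1},E_{x,v}]$ by (R3), and $E_{u^{-1},z}$ commutes with $E_{u,x}$ and $E_{x,v}$ by non-exceptional cases of (R2).

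Thus $\Aut(F;\calA)$ acts on $Z$. The map $Z\to\Aut(F;\calA)$, $(\gamma,g)\mapsto\pi(\gamma)g$, is equivariant and hence onto. If $\pi(\gamma)g\in H$, then $g\in M_0$, so $\pi$ is surjective. Finally, $(\gamma,1)\cdot\pi(s)=(\gamma s,1)$ for all $s\in S_0$, whence $(1,1)\cdot\pi(\gamma)=(\gamma,1)$ for all $\gamma\in\Gamma$. The points $(\gamma,1)$ are pairwise distinct, so $\pi$ is injective.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:local}}
Let $a\in\calA\setminus Y$ and $Y'=Y\cup\{a\}$. The group $H(Y)$ acts on the simply connected complex of Proposition~\ref{prop:sc}, in which $(a,ax_1,ax_2)$ is a simplex.

The action is transitive on ordered $p$-simplices for $p\leq2$. Indeed, given such a simplex $(b_0,\ldots,b_p)$, extend $Y\cup\{b_0,b_0^{-1}b_1,\ldots,b_0^{-1}b_p\}$ to a basis by elements $z_1,\ldots,z_r$. After multiplying the $z_i$ by elements of $\la Y,b_0\ra$, we may assume that the $\mu(z_i)$ lie in the span of $\mu(\calA\setminus Y')$. They generate this span, as $\mu$ is onto. After Nielsen transformations of the $z_i$, the list of the $\mu(z_i)$ consists of the elements of $\mu(\calA\setminus Y')$ followed by zeros. The resulting basis defines an element of $H(Y)$ with $a\mapsto b_0$ and $ax_i\mapsto b_i$ for $1\leq i\leq p$.

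We can thus apply Theorem~\ref{thm:Brown} with $t=t_a$ and with $\tau$ the transposition of $x_1$ and $x_2$. Both are transpositions of a basis containing $a,ax_1,ax_2$, so $(t\tau)^3=1$. The vertex stabilizer is $H(Y')$. Hence $H(Y)$ is generated by $H(Y')$ and $t_a$, which proves (a) by induction, for all $d$ and all $m\geq7$.

Now let $m\geq8$. The relations $t^2=1$ and $(t\tau)^3=1$ are local. To prove (b), we need a finite generating set of the edge stabilizer $G_{01}=\{\varphi\in H(Y'):\varphi(x_1)=x_1\}$ for which the relations $tst=s'$ can be written as local ones. For $J\subseteq\calA$ let $H^J$ be the group of all $\varphi\in H$ that preserve $\la J\cup\calX\ra$ and fix $\calA\setminus J$ pointwise.

Let $H_*\cong\IAR_{n,d+1}$ be the group obtained in place of $H$ by moving $x_1$ from $\calX$ to $\calA$. It consists of the elements of $H$ that preserve the exponent sum of $x_1$. Multiplying $\varphi\in G_{01}$ on the right by powers of the maps $E_{b,x_1}\in G_{01}$, where $b\in(\calA\cup\calX)\setminus(Y'\cup\{x_1\})$, we can bring it into $H_*$. So $G_{01}$ is generated by these maps and $H_*(Y'\cup\{x_1\})$. Part (a) applies to the latter group, since $m-1\geq7$. We conclude that $G_{01}$ has a finite generating set in which each element $s$ lies in some $H^J$ with $|J|\leq2$.

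Add $a$ to $J$. Then both $s$ and $s'=t_ast_a$ lie in $H^J\cap H(Y')$. By part (a) for the free group $\la J\cup\calX\ra$, they are words in those elements of $S(Y')$ that involve only members of $J$. Since $|J|\leq3$, the relation $tst=s'$ is local. \qed

\section{The column-stabilizer subgroup}\label{sec:col}

In this section $n\geq14$, and we use the notation of \S~4 for the group $H=\IAR_{n,6}$. Thus $\calA=\{a_1,\ldots,a_6\}$ and $\calX=\{x_1,\ldots,x_{n-6}\}$, and $H$ has a presentation on $S=S(\emptyset)$ with local relations.

\subsection{Reduction to fifteen subgroups}
For $J\subseteq\calA$ put $B_J=\la(\calA\setminus J)\cup\calX\ra$. Let $D_J$ be the group of all $\varphi\in\Aut(F)$ such that $\varphi(B_J)=B_J$ and $\varphi(a)\in B_J\,a\,B_J$ for each $a\in J$. Looking at reduced words, we see that $D_J\cap D_{J'}=D_{J\cup J'}$. A generator $s\in S$ that involves no element of $J$ lies in $D_J$.

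Let $N_J=\IA_n\cap D_J$. Restriction to $B_J$ maps $N_J$ onto $\IA(B_J)$. The kernel $K_J$ is the direct product, over $a\in J$, of the groups
$$\{a\mapsto u^{-1}av\ :\ u,v\in B_J,\ \overline u=\overline v\}.$$
These have the form \eqref{eq:fibre}, with $B_J$ in place of $A$. So $K_J$ is finitely generated, and by Magnus' theorem so is $N_J$.

\begin{Proposition}\label{prop:fifteen}
Let $G$ be a finitely generated group containing $\IA_n$. If $N_J$ is liftable in $G$ for every two-element set $J\subset\calA$, then so is $\IA_n$.
\end{Proposition}

\begin{proof}
Below, $J$ and $J'$ denote two-element sets. By Lemma~\ref{lem:lift}(b), we can choose lifts $\lambda_J:N_J\to G^{(i)}$, with the same $i$, that agree on all the intersections $N_J\cap N_{J'}=N_{J\cup J'}$. We combine them by Reidemeister--Schreier rewriting.

The group $H\cap D_{\calA}$ contains $\Aut(\la\calX\ra)$ and all maps $a\mapsto ax$ with $a\in\calA$ and $x\in\calX$, so it surjects onto $H/\IA_n$. Choose a transversal $T\subset H\cap D_{\calA}$ for $\IA_n$ in $H$, with $1\in T$. Write $\{h\}\in T$ for the representative of $h\in H$. For $t\in T$ and $s\in S^{\pm1}$, the element $ts\{ts\}^{-1}$ lies in $N_J$ whenever $s$ involves no element of $J$. Let $\lambda(t,s)$ be its image under $\lambda_J$, which is the same for all such $J$. For a word $w=s_1\cdots s_k$ put
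$$\lambda(t,w)=\prod_{j=1}^k\lambda(\{ts_1\cdots s_{j-1}\},s_j).$$
Then $\lambda(t,ww')=\lambda(t,w)\lambda(\{tw\},w')$, and $\lambda(t,w)$ projects to $tw\{tw\}^{-1}$ in $G$.

Suppose that $w$ is a defining relator of $H$ or has the form $ss^{-1}$. It involves at most four of the six $a_i$, so all the factors of $\lambda(t,w)$ can be computed with a single $\lambda_J$. Hence $\lambda(t,w)=\lambda_J(1)=1$. It follows that, for any word $w$, the element $\lambda(1,w)$ depends only on the value of $w$ in $H$. The restriction of $\lambda(1,\cdot)$ to $\IA_n$ is the required lift.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}(b)}
We use induction on $d$, starting from the finitely presented group $\IAC_{n,0}=\Aut(F_n)$. Let $d\geq1$ and $n\geq d+13$, so that $n\geq14$. Let $G$ be the stabilizer in $\Aut(F)$ of the $d$ classes
$$\overline a_1+\cdots+\overline a_6,\quad\overline x_1,\quad\ldots,\quad\overline x_{d-1}.$$
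They form part of a basis of $\dbZ^n$, so $G$ is conjugate to $\IAC_{n,d}$. The group $\IA_n$ is finitely generated, and $G/\IA_n\cong\dbZ^{d(n-d)}\rtimes\GL_{n-d}(\dbZ)$ is finitely presented. By Lemma~\ref{lem:lift}(d) and Proposition~\ref{prop:fifteen}, it suffices to show that $N_J$ is liftable in $G$ when $|J|=2$. By symmetry we may take $J=\{a_1,a_2\}$. Put $B=B_J$ and $w=a_3a_4a_5a_6\in B$.

Let $K'$ be the group of automorphisms that fix $wa_1$ and $a_2$ and restrict to an element of $\IA(B)$ on $B$. Then $K'\cong\IA(B)$ and $N_J=K_J\rtimes K'$, and both factors are finitely generated. By parts (a) and (c) of Lemma~\ref{lem:lift}, we only need to place each factor in a finitely presented subgroup of $G$.

The group $K_J$ lies in the group $Q$ of automorphisms that fix $B$ pointwise and satisfy
$$a_1\mapsto u_1^{-1}a_1v_1,\qquad a_2\mapsto u_2^{-1}a_2v_2,\qquad\text{where }u_i,v_i\in B,\quad\overline u_1+\overline u_2=\overline v_1+\overline v_2.$$
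Clearly $Q\leq G$. As a subgroup of $B^4$, the group $Q$ projects onto every pair of factors, so it is finitely presented by Theorem~\ref{thm:BHMS}.

For $K'$, put $z=wa_1a_2$ and $B'=\la B,a_2\ra$. Then $F=\la z\ra*B'$ and $\overline z=\overline a_1+\cdots+\overline a_6$. The group $K'$ lies in the group $L$ of automorphisms that fix $z$, preserve $B'$ and fix the classes $\overline x_1,\ldots,\overline x_{d-1}$. We have $L\leq G$ and $L\cong\IAC_{n-1,d-1}$, which is finitely presented by the induction hypothesis. \qed

\end{document}
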